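\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Str}{\mathcal{O}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Rep}{\operatorname{Rep}}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
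\newtheorem{Quest}[Thm]{Question}
\numberwithin{equation}{section}
\title{Base points of nef line bundles on symplectic resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine the connected quivers for which every nef line bundle on every smooth
Nakajima quiver variety is globally generated. They are the Dynkin quivers, the
extended Dynkin quivers and the quivers with one vertex. For any other connected
quiver we construct nef line bundles whose first $m$ powers have a common base point,
with $m$ arbitrarily large. We deduce that there are conical symplectic resolutions
on which no tilting generator coming from a quantization in large characteristic is
globally generated and has a trivial summand.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Kleinian singularities and Hilbert schemes}
We work over $\C$. Let $\Gamma\subset\operatorname{SL}_2(\C)$ be a finite subgroup and
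let $S$ be the minimal resolution of $\C^2/\Gamma$. This surface has two positivity
properties that underlie the geometric McKay correspondence,
see \cite{Lipman,AV,KV,VdB}. A line bundle is called {\it nef} if it has nonnegative
degree on every complete curve.

\begin{Thm}\label{Thm:classical}
The following claims hold.
\begin{enumerate}
\item Every nef line bundle on $S$ is globally generated.
\item There is a globally generated tilting generator on $S$ with $\Str_S$ as a direct
summand.
\end{enumerate}
\end{Thm}

Both claims remain true for $T^*\mathbb{P}^n$ and for $\operatorname{Hilb}_n(\C^2)$.
In the latter case the bundle in (2) is the Procesi bundle, \cite{Haiman}. Its global
generation says that its fibers are quotients of the polynomial ring in $2n$ variables.
Claim (1) also holds for the cotangent bundle of any partial flag variety.

\subsection{Questions for general symplectic resolutions}
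All these varieties are {\it conical symplectic resolutions}. If $X$ is such a
resolution, then the base point free theorem shows that a high enough power of a
nef line bundle on $X$ is globally generated. In the examples above no power is needed.

\begin{Quest}\label{Q:nef}
Is every nef line bundle on a conical symplectic resolution globally generated?
If not, is there a power that works for all resolutions?
\end{Quest}

Bezrukavnikov and Kaledin, \cite{BK,Kaledin}, constructed tilting generators on
symplectic resolutions by quantizing in characteristic $p\gg0$. These bundles serve as
substitutes for the Procesi bundle, which suggests the second question.

\begin{Quest}\label{Q:tilting}
Can this construction always be made to produce, after a twist by a line bundle, a
globally generated bundle with $\Str_X$ as a direct summand?
\end{Quest}

We do not know a place where positive answers were formally conjectured. We will answer
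both questions in the negative. For Nakajima quiver varieties we will also determine
exactly which quivers give a positive answer to the first one.

\subsection{Known results}\label{SS_known}
The closest earlier results concern quivers without relations and finite dimensional
algebras.
\begin{enumerate}
\item Belmans, Damiolini, Franzen, Hoskins, Makarova and Tajakka, \cite[Theorem B]{BDF},
gave an effective bound for the global generation of determinantal line bundles on moduli
of quiver representations. For Dynkin and extended Dynkin quivers their bound shows that
the first power suffices. A Nakajima variety is built from the doubled framed quiver, which
is almost always wild, so the bound does not give the first power there.
\item Derksen and Makam, \cite{DM}, bounded from above the weight of the semi-invariants
needed to detect the semistability of a tuple of $n\times n$ matrices. They also showed that
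this weight must grow with $n$. This phenomenon is the source of our base points.
\item Asai and Iyama, \cite{AI}, and independently Fei, \cite{Fei}, proved that the torsion
classes attached to a weight $\chi$ are detected by projective presentations of weight
$\ell\chi$, for suitable $\ell$. Moreover, $\ell=1$ suffices for the weights called tame
in \cite{AI}. Preprojective algebras were studied from this point of view by Mizuno,
\cite{Mizuno}, in Dynkin types, and in \cite{AI} in affine type $A$.
Proposition \ref{Prop:saturation} below is a statement of this kind.
\item Bellamy, Craw and Schedler, \cite{BCS}, described the nef cones of Nakajima varieties
in terms of GIT chambers, assuming that a simple representation exists. Their description
is over $\mathbb{Q}$ and does not address base points of individual line bundles.
\end{enumerate}

There is a parallel story for theta line bundles on moduli of vector bundles on a curve.
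Base points were found by Raynaud, \cite{Raynaud}, see also \cite{Popa}. Bounds for global
generation that are linear in the rank were obtained recently in \cite{theta}.

\subsection{Line bundles on quiver varieties}
By a {\it smooth quiver variety} of a quiver $Q$ we mean a nonempty Nakajima variety with a
generic stability condition, see Section \ref{SS_quiver}. Loops and multiple edges are allowed.
Our main result is as follows.

\begin{Thm}\label{Thm:main}
Let $Q$ be a connected quiver.
\begin{enumerate}
\item Suppose that $Q$ is Dynkin, is extended Dynkin, or has a single vertex. Then every nef
line bundle on every smooth quiver variety of $Q$ is globally generated.
\item Suppose that $Q$ is none of these. Then, for every $m>0$, there are a smooth quiver
variety $X$ of $Q$, a nef line bundle $L$ on $X$ and a point $x\in X$ such that all global
sections of $L,L^{\otimes 2},\ldots,L^{\otimes m}$ vanish at $x$.
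\end{enumerate}
\end{Thm}

Part (1) covers, for instance, the projective symplectic resolutions of the symmetric powers
of $\C^2/\Gamma$ given by quiver varieties, as well as their higher rank analogs. For an
explicit base point on a resolution of dimension $24$, see Example \ref{Ex:skew}.

To prove (1) we construct sections as bordered determinants. This removes the framing and
leaves a question about two modules over the preprojective algebra of $Q$. Reflections reduce
that question to three kinds of weights. Two of them are elementary, and the third is handled
on the surface $S$. To prove (2) we transport suitable triples of matrices to representations
of $Q$. The point is to do this while keeping the weight of the pulled back semi-invariants
bounded independently of the size of the matrices.

\subsection{Tilting generators}
Losev, \cite{Losev}, proved that the endomorphism sheaf of a tilting generator coming from a
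quantization has no higher cohomology after a nef twist. This vanishing links
Questions \ref{Q:nef} and \ref{Q:tilting}, and we obtain our second result.

\begin{Thm}\label{Thm:tilting}
Let $Q$ be as in (2) of Theorem \ref{Thm:main}. There is a smooth quiver variety $X$ of $Q$ such
that the following holds for all sufficiently large primes $p$. Let $E$ be a tilting generator
on $X$ obtained from a quantization in characteristic $p$, and suppose that a line bundle $L_0$
is a direct summand of $E$. Then neither $E\otimes L_0^{-1}$ nor its dual is globally generated.
\end{Thm}

\subsection{Remaining questions}
Two natural variants are not settled here. Our construction gives no {\it ample} line bundle with
a base point, and we do not know if one exists on a conical symplectic resolution. Also, the proof
of Theorem \ref{Thm:tilting} only applies to tilting generators that satisfy the vanishing just
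mentioned.

\section{Preliminaries}
\subsection{Symplectic resolutions}
Let $X$ be a smooth connected symplectic variety and set $Y:=\operatorname{Spec}\C[X]$. We say that
$X$ is a {\it conical symplectic resolution} if $X\rightarrow Y$ is projective and birational, and
there is a $\C^\times$-action that contracts $Y$ to a point and rescales the symplectic form with a
positive weight.

\begin{Lem}\label{Lem:bpf}
Let $L$ be a nef line bundle on $X$. There is a normal variety $X_L$, projective over $Y$, and a
birational $Y$-morphism $X\rightarrow X_L$ such that $L$ is the pullback of an ample line bundle
on $X_L$. If $L$ has degree $0$ on all complete curves, then $L$ is trivial.
\end{Lem}
\begin{proof}
The canonical bundle of $X$ is trivial. By the relative base point free theorem,
\cite[Theorem 3.24]{KM}, the bundle $L^{\otimes m}$ is globally generated for all $m\gg0$. The
Stein factorizations of the resulting morphisms contract the same curves, so they give a single
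variety $X_L$. Two consecutive powers of $L$ descend to $X_L$, hence so does $L$. If all degrees
are zero, then $X_L=Y$. Finally, $\Pic(Y)=0$ because $\C[Y]$ is a positively graded normal domain.
\end{proof}

\subsection{Quiver varieties}\label{SS_quiver}
\subsubsection{Definition}
Let $Q$ have vertex set $Q_0$ and arrow set $Q_1$. Its double $\overline{Q}$ has an additional arrow
$a^*$, opposite to $a$, for each $a\in Q_1$. The preprojective algebra is
$\Pi:=\C\overline{Q}/(\sum_{a\in Q_1}[a,a^*])$.

Fix $Q_0$-graded vector spaces $V,W$ with dimension vectors $v,w$. Let $\Mbf$ be the space of triples
$z=(B,i,j)$, where $B$ is a representation of $\overline{Q}$ on $V$, and $i:W\rightarrow V$ and
$j:V\rightarrow W$ are graded linear maps. The group $G:=\prod_k\GL(V_k)$ acts on $\Mbf$ with moment map
$$\mu(z)=\sum_{a\in Q_1}[B_a,B_{a^*}]+ij.$$
Up to an isomorphism, these data do not depend on the orientation of $Q$.

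We attach two representations of $\overline{Q}$ to a point $z$:
\begin{itemize}
\item $V'$, the largest subrepresentation of $V$ contained in $\ker j$,
\item $V''$, the quotient of $V$ by the subrepresentation generated by $\operatorname{im}i$.
\end{itemize}
If $\mu(z)=0$, then both are $\Pi$-modules.

We write $\epsilon_k$ for the standard basis of $\Z^{Q_0}$. An element $\chi\in\Z^{Q_0}$ gives the
character $\chi(g)=\prod_k\det(g_k)^{\chi_k}$ of $G$. For a graded space $N$ we put
$\chi(N):=\sum_k\chi_k\dim N_k$. A function $F$ is a {\it semi-invariant of weight $\chi$} if
$F(gz)=\chi(g)F(z)$. A point $z$ is {\it $\chi$-semistable} if some polynomial semi-invariant of
weight $m\chi$, with $m>0$, is nonzero at $z$. By King's criterion, \cite{King}, this is equivalent to
\begin{equation}\label{eq:King}
\begin{split}
&\chi(N)\geqslant0\text{ for all subrepresentations }N\text{ of }V',\\
&\chi(N)\leqslant0\text{ for all quotients }N\text{ of }V''.
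\end{split}
\end{equation}

We call $\theta\in\Z^{Q_0}$ {\it generic} (for $v$) if $\theta\cdot\alpha\neq0$ for all nonzero
$\alpha$ with $0\leqslant\alpha\leqslant v$. In this case $G$ acts freely on the $\theta$-semistable
locus and $\mu$ is smooth there. We set
$$X^\theta=X^\theta(v,w):=\mu^{-1}(0)^{\theta-ss}/G.$$
If this variety is nonempty, then it is connected, \cite{CB}, and is a conical symplectic resolution,
see \cite{Nakajima} and \cite[Section 2.1]{BL}. The spaces $V_k$ descend to vector bundles $\Vcal_k$
on $X^\theta$, and we put $\Str(\chi):=\bigotimes_k(\det\Vcal_k)^{\otimes\chi_k}$. The sections of
$\Str(\chi)$ are the regular semi-invariants of weight $\chi$ on $\mu^{-1}(0)^{\theta-ss}$. The
bundle $\Str(\theta)$ is ample.

\subsubsection{Changing the stability condition}
If $\Str(\chi)$ is nef on $X^\theta$, the points of $X^\theta$ need not be $\chi$-semistable. The next
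lemma will let us achieve this by changing $\theta$. Its proof is the usual comparison of two
resolutions through their deformations. When a simple representation exists, one can use
\cite{BCS} instead.

\begin{Lem}\label{Lem:change}
Suppose that $\theta$ is generic and $X^\theta\neq\varnothing$.
\begin{enumerate}
\item Every line bundle on $X^\theta$ is isomorphic to some $\Str(\chi)$.
\item Let $\theta'$ be generic and suppose that $\Str(\theta')$ is ample on $X^\theta$. Then there
is an isomorphism $X^\theta\cong X^{\theta'}$ that matches the bundles $\Str(\chi)$ for all $\chi$.
\end{enumerate}
\end{Lem}
\begin{proof}
By \cite{MN}, the ring $H^*(X^\theta,\Z)$ is generated by the Chern classes of the bundles $\Vcal_k$.
So every line bundle has the same first Chern class as some $\Str(\chi)$, and (1) follows from
Lemma \ref{Lem:bpf}. We prove (2) in three steps.

{\it Step 1}. View $\theta$ as a central element of the Lie algebra of $G$, and set
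$Z:=\{(z,t)\in\Mbf\times\C\mid\mu(z)=t\theta\}$. Let $\Ycal$ be the affine quotient of $Z$ by $G$,
and let $\Xcal,\Xcal'$ be the GIT quotients for $\theta,\theta'$. They are projective over $\Ycal$
and smooth over the $t$-line, with zero fibers $X^\theta,X^{\theta'}$.

Suppose $t\neq0$. Taking the trace of the moment map equation on $V'$ and on $V''$ gives
$\theta(V')=\theta(V'')=0$. So $V'=V''=0$, and $z$ is semistable for every character. Hence
$\Xcal$ and $\Xcal'$ have a common dense open subset $U=\{t\neq0\}$.

The action $s.(z,t)=(sz,s^2t)$ contracts $\Ycal$ to a point. So every point of $\Xcal$ or $\Xcal'$
has a limit in the zero fiber. It follows that $X^{\theta'}\neq\varnothing$. Since the zero fibers
are connected, $\Xcal$ and $\Xcal'$ are irreducible.

{\it Step 2}. The top power of the fiberwise symplectic form, multiplied by $dt$, is a nowhere
vanishing volume form on each of $\Xcal,\Xcal'$. The two forms agree on $U$. Let $\tilde{\Xcal}$ be a
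resolution of the closure of $U$ in $\Xcal\times_\Ycal\Xcal'$. A prime divisor in $\tilde{\Xcal}$ is
contracted by the projection to $\Xcal$ if and only if the pulled back form vanishes along it. The
same holds for $\Xcal'$. Therefore $\Xcal\dashrightarrow\Xcal'$ is an isomorphism in codimension $1$.

The complement of $U$ in $\Xcal$ is an irreducible principal divisor, so $\Pic(\Xcal)$ embeds into
$\Pic(U)$. Hence the birational map matches the bundles $\Str(\chi)$.

{\it Step 3}. The bundle $\Str(\theta')$ is ample on the fiber of $\Xcal$ over the fixed point of
$\Ycal$. Relative ampleness is an open condition and the bundle is $\C^\times$-equivariant, so it is
ample on $\Xcal$. It is also ample on $\Xcal'$. By Step 2, both varieties are the Proj of the same
section ring. It remains to restrict the resulting isomorphism to $t=0$.
\end{proof}

\subsubsection{Reflections}\label{SSS_reflections}
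Let $k$ be a vertex without loops, and let $a_{kl}$ be the number of edges between $k$ and $l$.
Define $s_k\chi$ and $s_k\bullet v$ by
\begin{align*}
&(s_k\chi)_k=-\chi_k, &&(s_k\chi)_l=\chi_l+a_{kl}\chi_k,\\
&(s_k\bullet v)_k=w_k-v_k+\textstyle\sum_l a_{kl}v_l, &&(s_k\bullet v)_l=v_l,
\end{align*}
where $l\neq k$. We will use the following result of \cite{Maffei,Nakajima_refl}. Suppose that
$\theta$ is generic for $v$, that $s_k\theta$ is generic for $s_k\bullet v$, and that
$\theta_k\neq0$. Then
\begin{equation}\label{eq:reflection}
X^\theta(v,w)\cong X^{s_k\theta}(s_k\bullet v,w).
\end{equation}
This isomorphism preserves $\Vcal_l$ for $l\neq k$. The two bundles attached to $k$ are the outer
terms of a short exact sequence with middle term
$(W_k\otimes\Str)\oplus\bigoplus_l\Vcal_l^{\oplus a_{kl}}$. Taking determinants, we see that
(\ref{eq:reflection}) sends $\Str(\chi)$ to $\Str(s_k\chi)$.

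\subsection{McKay correspondence}\label{SS_McKay}
Let $Q$ be extended Dynkin with at least two vertices. Let $0$ be an extending vertex and $\delta$
be the minimal positive imaginary root, so that $\delta_0=1$. Let $S$ be the minimal resolution of
the Kleinian singularity of the same type. Its complete irreducible curves are the exceptional
curves $C_k$, $k\neq0$, and coherent sheaves on $S$ have no cohomology in degrees above $1$.

We need the following facts from \cite{AV,CBH,KV,VdB}. There are globally generated vector bundles
$\Rcal_k$, $k\in Q_0$, on $S$ with these properties.
\begin{itemize}
\item We have $\Rcal_0=\Str_S$ and $\operatorname{rk}\Rcal_k=\delta_k$. The degree of $\Rcal_k$ on
$C_l$ is $1$ for $k=l$ and $0$ otherwise.
\item For $\Rcal:=\bigoplus_k\Rcal_k$ we have $\End(\Rcal)\cong\Pi$. Under this isomorphism
$\Hom(\Rcal_k,\Rcal_l)$ is spanned by the paths from $k$ to $l$.
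\item The functor $\Phi:=R\Gamma(\Rcal\otimes\bullet)$ is a $\C[S]$-linear equivalence
$D^b(\Coh S)\rightarrow D^b(\Pi\operatorname{-mod})$.
\end{itemize}

For a coherent sheaf $\Ecal$ with proper support, let $m_k(\Ecal)$ denote its length at the generic
point of $C_k$.

\begin{Lem}\label{Lem:McKay}
Let $N$ be a finite dimensional $\Pi$-module. There are coherent sheaves $\Fcal,\Gcal$ on $S$ with
proper supports and an exact sequence of $\Pi$-modules
$$0\rightarrow H^1(\Rcal\otimes\Fcal)\rightarrow N\rightarrow H^0(\Rcal\otimes\Gcal)\rightarrow0$$
such that, for every $\chi$ with $\chi\cdot\delta=0$,
$$\chi(H^1(\Rcal\otimes\Fcal))=-\sum_{k\neq0}\chi_km_k(\Fcal),\qquad
\chi(H^0(\Rcal\otimes\Gcal))=\sum_{k\neq0}\chi_km_k(\Gcal).$$
\end{Lem}
\begin{proof}
Let $\mathcal{H}^b$ be the cohomology sheaves of $\Phi^{-1}(N)$. They are killed by the annihilator
of $N$ in $\C[S]$, so their supports are proper. The hypercohomology spectral sequence has only two
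columns, hence degenerates. It gives $H^0(\Rcal\otimes\mathcal{H}^b)=0$ for $b\neq0$ and
$H^1(\Rcal\otimes\mathcal{H}^b)=0$ for $b\neq-1$. It also gives the required exact sequence with
$\Fcal:=\mathcal{H}^{-1}$ and $\Gcal:=\mathcal{H}^0$.

Write $e$ for the Euler characteristic. By the Riemann--Roch theorem,
$e(\Rcal_k\otimes\Ecal)-\delta_ke(\Ecal)=m_k(\Ecal)$ for $k\neq 0$ and any sheaf $\Ecal$ with proper
support. The two formulas follow because $\chi=\sum_{k\neq0}\chi_k(\epsilon_k-\delta_k\epsilon_0)$.
\end{proof}

\section{Global generation}
In this section we prove (1) of Theorem \ref{Thm:main}.

\subsection{Bordered determinants}
Here $Q$ is arbitrary. The construction below is a framed version of the determinantal
semi-invariants of \cite{DW,DZ,SV}.

\begin{defi}
A {\it path matrix} $f$ consists of two finite, possibly empty, sequences of vertices
$k_1,\ldots,k_a$ and $l_1,\ldots,l_b$, together with a $b\times a$ matrix whose $(s,r)$-entry is a
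linear combination of paths from $k_r$ to $l_s$ in $\overline{Q}$. The {\it weight} of $f$ is
$\sum_s\epsilon_{l_s}-\sum_r\epsilon_{k_r}$.
\end{defi}

For a representation $N$ of $\overline{Q}$, a path matrix gives a linear map
$$f_N:N^-:=\bigoplus_rN_{k_r}\rightarrow N^+:=\bigoplus_sN_{l_s}.$$

\begin{Lem}\label{Lem:border}
Let $z\in\Mbf$ and let $f$ be a path matrix of weight $\chi$. Suppose that $f_{V'}$ is injective and
$f_{V''}$ is surjective. Then some polynomial semi-invariant of weight $\chi$ on $\Mbf$ is nonzero
at $z$.
\end{Lem}
\begin{proof}
Let $K$ and $C$ be the kernel and the cokernel of $f_V$.

Consider the linear forms on $V^-$ obtained by composing the projection to a summand, a path, the
map $j$ and a linear form on $W$. Their common kernel is $(V')^-$, which meets $K$ trivially. So we
can choose $\dim K$ of them that give a map $\beta:V^-\rightarrow\C^{\dim K}$ bijective on $K$.

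Next, consider the vectors in the summands of $V^+$ obtained by applying $i$ and then a path to a
vector in $W$. They span the kernel of $V^+\rightarrow(V'')^+$. Since $f_{V''}$ is surjective, their
images span $C$. So we can choose $\dim C$ of them that give a map
$\alpha:\C^{\dim C}\rightarrow V^+$ inducing an isomorphism onto $C$.

With these choices the map
$$\begin{pmatrix}f_V&\alpha\\ \beta&0\end{pmatrix}:
V^-\oplus\C^{\dim C}\rightarrow V^+\oplus\C^{\dim K}$$
is bijective. Now keep the chosen paths and the chosen elements of $W$ and $W^*$ fixed, and let $z$
vary. The determinant becomes a polynomial function on $\Mbf$. Let $g\in G$ act on $V^\pm$ by $g^\pm$.
Replacing $z$ with $gz$ replaces $f_V,\alpha,\beta$ with $g^+f_V(g^-)^{-1}$, $g^+\alpha$,
$\beta(g^-)^{-1}$. So the determinant gets multiplied by $\det g^+/\det g^-=\chi(g)$.
\end{proof}

\subsection{Modules over the preprojective algebra}
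We say that $\chi$ is in {\it standard form} if one of the following holds:
\begin{itemize}
\item[(a)] $\chi_k\geqslant0$ for all $k$;
\item[(b)] $\chi_k\leqslant0$ for all $k$;
\item[(c)] $Q$ is as in Section \ref{SS_McKay}, $\chi\cdot\delta=0$, and $\chi_k\geqslant0$ for all
$k\neq0$.
\end{itemize}

\begin{Prop}\label{Prop:saturation}
Let $\chi$ be in standard form, and let $N',N''$ be finite dimensional $\Pi$-modules. Suppose that
$\chi$ is nonnegative on all submodules of $N'$ and nonpositive on all quotients of $N''$. Then there
is a path matrix $f$ of weight $\chi$ such that $f_{N'}$ is injective and $f_{N''}$ is surjective.
\end{Prop}
\begin{proof}
{\it Step 1}. In case (a), the inequality $\chi(N'')\leqslant0$ forces $N''_k=0$ whenever $\chi_k>0$.
So the path matrix of weight $\chi$ with no columns works. In case (b), we similarly get $N'_k=0$
whenever $\chi_k<0$, and we take the path matrix with no rows. From now on we are in case (c).

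{\it Step 2}. Let $\Fcal',\Gcal'$ and $\Fcal'',\Gcal''$ be the sheaves attached to $N'$ and $N''$ by
Lemma \ref{Lem:McKay}. Apply the assumptions to the submodule $H^1(\Rcal\otimes\Fcal')$ of $N'$ and
the quotient $H^0(\Rcal\otimes\Gcal'')$ of $N''$. We get
\begin{equation}\label{eq:mult}
m_k(\Fcal')=m_k(\Gcal'')=0\quad\text{for all }k\neq0\text{ with }\chi_k>0.
\end{equation}
We have $\chi=\sum_{k\neq0}\chi_k(\epsilon_k-\delta_k\epsilon_0)$, and we can form block diagonal sums
of path matrices. So it is enough to fix $k$ as in (\ref{eq:mult}) and find a path matrix of weight
$\epsilon_k-\delta_k\epsilon_0$ that is injective on $N'$ and surjective on $N''$.

{\it Step 3}. Let $P\subset S$ be a finite set that contains a point on each curve $C_l$ and all
closed associated points of our four sheaves. The bundle $\Rcal_k$ is globally generated of rank
$\delta_k$. So there is a homomorphism $f:\Str_S^{\oplus\delta_k}\rightarrow\Rcal_k$ that is bijective
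at every point of $P$. The zero locus $D$ of $\det f$ contains none of the curves $C_l$. For $l\neq k$
it is disjoint from $C_l$, because $\det\Rcal_k$ has degree $0$ there.

Let $\Ecal$ be one of the four sheaves. No associated point of $\Ecal$ lies in $D$. Hence
$$f\otimes1:\Ecal^{\oplus\delta_k}\rightarrow\Rcal_k\otimes\Ecal$$
is injective. Its cokernel is supported on the finite set $D\cap\operatorname{Supp}\Ecal$. So
$f\otimes1$ is injective on $H^0$ and surjective on $H^1$. If $m_k(\Ecal)=0$, then this finite set is
empty and $f\otimes1$ is an isomorphism.

{\it Step 4}. The components of $f$ are elements of $\Pi$. Lifting them to $\C\overline{Q}$, we view
$f$ as a path matrix of weight $\epsilon_k-\delta_k\epsilon_0$. By Step 3 and (\ref{eq:mult}), it is
bijective on $H^1(\Rcal\otimes\Fcal')$ and injective on $H^0(\Rcal\otimes\Gcal')$. So it is injective
on $N'$. It is also surjective on $H^1(\Rcal\otimes\Fcal'')$ and bijective on
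$H^0(\Rcal\otimes\Gcal'')$. So it is surjective on $N''$.
\end{proof}

\subsection{Main result}
\begin{proof}[Proof of (1) of Theorem \ref{Thm:main}]
Let $L$ be a nef line bundle on $X=X^\theta(v,w)$. By Lemma \ref{Lem:change}, we have
$L\cong\Str(\chi)$ for some $\chi$.

{\it Step 1}. We claim that some product $\sigma=s_{k_n}\cdots s_{k_1}$ of reflections takes $\chi$
to standard form. If $Q$ has one vertex, no reflection is needed. If $Q$ is Dynkin, every weight is
conjugate to a dominant one, which is case (a). Let $Q$ be extended Dynkin with at least two vertices.
A weight with $\chi\cdot\delta>0$ is conjugate to a dominant one, and a weight with
$\chi\cdot\delta<0$ to an antidominant one. If $\chi\cdot\delta=0$, the finite Weyl group generated by
the $s_k$, $k\neq0$, takes $\chi$ to a weight as in (c).

{\it Step 2}. Set $\tilde v:=s_{k_n}\bullet\cdots\bullet s_{k_1}\bullet v$. To apply the $n$
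isomorphisms (\ref{eq:reflection}) in succession, we need the initial stability condition to avoid
finitely many hyperplanes. We may assume that $\theta$ avoids them. Indeed, the semistable locus only
depends on the signs of $\theta\cdot\alpha$ for $0\leqslant\alpha\leqslant v$, so we can rescale and
perturb $\theta$. Then $m\chi+\theta$ avoids these hyperplanes for all $m\gg0$.

The bundle $\Str(m\chi+\theta)$ is the product of a nef bundle and an ample one, so it is ample on $X$.
Lemma \ref{Lem:change} and Section \ref{SSS_reflections} give isomorphisms
$$X\cong X^{m\chi+\theta}(v,w)\cong X^{m\sigma\chi+\sigma\theta}(\tilde v,w)$$
that send $L$ to $\Str(\sigma\chi)$.

{\it Step 3}. Only finitely many dimension vectors occur in (\ref{eq:King}). So, for $m\gg0$, every
$(m\sigma\chi+\sigma\theta)$-semistable point $z\in\mu^{-1}(0)$ is $\sigma\chi$-semistable. Then
Proposition \ref{Prop:saturation} applies to $\sigma\chi$ and the modules $V',V''$ of $z$.
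Lemma \ref{Lem:border} now gives a section of $\Str(\sigma\chi)$ that is nonzero at the image of $z$.
\end{proof}

\begin{Rem}
Steps 2 and 3 work for every quiver. They show that a nef line bundle $\Str(\chi)$ is globally
generated whenever reflections take $\chi$ to a weight as in (a) or (b).
\end{Rem}

\section{Base points}
In this section we prove (2) of Theorem \ref{Thm:main}.

\subsection{Triples of matrices}
The group $H_n:=\GL_n\times\GL_n$ acts on triples $A=(A_0,A_1,A_2)\in\Mat_n^3$ by
$A_s\mapsto gA_sh^{-1}$. We say that $A$ is {\it semistable} if
$$\dim(A_0U+A_1U+A_2U)\geqslant\dim U$$
for every subspace $U\subset\C^n$. The semistable triples form an open subset $\mathcal{S}_n$. Its
complement lies in $\{\det A_0=\det A_1=0\}$, so it has codimension at least $2$.

A polynomial on $\Mat_n^3$ has {\it weight $d$} if it is semi-invariant for the character
$(\det g/\det h)^d$. By \cite{DW,DZ,SV}, for $d>0$ the space of such polynomials is spanned by the
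functions
\begin{equation}\label{eq:FFT}
A\mapsto\det(A_0\otimes T_0+A_1\otimes T_1+A_2\otimes T_2),\qquad T_0,T_1,T_2\in\Mat_d.
\end{equation}

The next lemma is a form of the lower bound mentioned in (2) of Section \ref{SS_known}. We need it for
exactly three matrices, so we include the standard argument by linearization.

\begin{Lem}\label{Lem:triples}
For every $m>0$ there are $n>0$ and $A\in\mathcal{S}_n$ such that all polynomials of weights
$1,\ldots,m$ vanish at $A$.
\end{Lem}
\begin{proof}
Let $q\in\C\langle x,y\rangle$ be the standard polynomial of degree $2m$ evaluated at
$x,xy,\ldots,xy^{2m-1}$. Its $(2m)!$ monomials are distinct, so $q\neq0$. By the Amitsur--Levitzki
theorem, $q$ vanishes on all pairs of $d\times d$ matrices for $d\leqslant m$. For $d\gg0$ it is a
nonzero element of the algebra of generic $d\times d$ matrices. By a theorem of Amitsur, the central
localization of this algebra is a division algebra. So $q(T_1,T_2)$ is invertible for some
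$T_1,T_2\in\Mat_d$ when $d\gg0$. Both theorems can be found in \cite{Rowen}.

Elementary row and column operations over $\C\langle x,y\rangle$ transform
$$\begin{pmatrix}a+bc&0\\0&1\end{pmatrix}\quad\text{into}\quad\begin{pmatrix}a&b\\-c&1\end{pmatrix}.$$
This is Higman's trick, \cite{Higman}. Repeating it, we transform $\operatorname{diag}(q,1,\ldots,1)$,
of a suitable size $n$, into a matrix $A_0+A_1x+A_2y$ with $A_s\in\Mat_n$. For this triple and
$T_0=1$, the determinant (\ref{eq:FFT}) is nonzero exactly when $q(T_1,T_2)$ is invertible.

Let $d\leqslant m$. Then (\ref{eq:FFT}) vanishes for $T_0=1$, hence for all invertible $T_0$, and hence
for all $T_0$. For $d\gg0$, some matrix $\sum_sA_s\otimes T_s$ is invertible. It embeds
$U\otimes\C^d$ into $(\sum_sA_sU)\otimes\C^d$ for every $U$. So $A$ is semistable.
\end{proof}

\subsection{From triples to quiver representations}
A representation $V$ of $Q$, with no doubling or framing, is called {\it $\chi$-semistable} if
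$\chi(V)=0$ and $\chi(N)\geqslant0$ for all subrepresentations $N$. It is {\it $\chi$-stable} if, in
addition, the inequality is strict for $0\neq N\neq V$.

\begin{Prop}\label{Prop:transfer}
Let $Q$ be as in (2) of Theorem \ref{Thm:main}. After changing the orientation of $Q$, we can find an
integer $c>0$ with the following property. For every $n>0$ there are a dimension vector $v$, a weight
$\chi$, a homomorphism $\iota:H_n\rightarrow G$ and an $H_n$-equivariant morphism
$\varphi:\Mat_n^3\rightarrow\Rep(Q,v)$ such that
\begin{itemize}
\item[(i)] $\chi(\iota(g,h))=(\det g/\det h)^c$,
\item[(ii)] $\varphi(A)$ is $\chi$-semistable for all $A\in\mathcal{S}_n$.
\end{itemize}
\end{Prop}

The weight $\chi$ will grow with $n$. What matters is that $c$ does not.

\begin{proof}
Representations of a subquiver extend to $Q$ by zero. So it suffices to construct the data for some
subquiver of $Q$. We treat three kinds of subquivers and then check that one of them always occurs.

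{\it Step 1}. Suppose that two distinct vertices are joined by three edges. Orient these edges in the
same direction. We take $v=(n,n)$ and $\varphi=\operatorname{id}$, and we let $\chi$ be $-1$ at the
source and $1$ at the sink. Here $c=1$.

{\it Step 2}. Suppose that $Q$ contains an extended Dynkin subquiver $Q'$ without loops, and an edge
joining a vertex $k$ of $Q'$ to a vertex $\infty$ outside of $Q'$. Give $Q'$ any acyclic orientation
and orient this edge from $\infty$ to $k$.

The indecomposable preprojective representations of $Q'$ have only scalar endomorphisms. Their
dimension vectors form an infinite set of real roots. There are finitely many real roots modulo
$\Z\delta$, so one of these dimension vectors has all entries at least $3$. It is a Schur root. By
\cite[Theorem 6.1]{Schofield}, see also \cite{King}, a general representation $R$ of this dimension is
$\eta$-stable for some integral weight $\eta$ of $Q'$. Fix linearly independent vectors
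$r_0,r_1,r_2\in R_k$, and let $c$ be the total dimension of $R$.

We define $\varphi(A)$ to be $R\otimes\C^n$ on $Q'$ and $\C^n$ at $\infty$, with the arrow
$\infty\rightarrow k$ acting by
$$u\mapsto r_0\otimes A_0u+r_1\otimes A_1u+r_2\otimes A_2u.$$
The element $\iota(g,h)$ acts by $1\otimes g$ on $R\otimes\C^n$ and by $h$ at $\infty$. We put
$$\chi_l:=cn\,\eta_l+1\quad(l\in Q'_0),\qquad\chi_\infty:=-c.$$
Since $\eta(R)=0$, property (i) holds and $\chi(\varphi(A))=0$.

Let $A\in\mathcal{S}_n$, let $N$ be a subrepresentation of $\varphi(A)$, and let $N^\circ$ be its
restriction to $Q'$. The representation $R\otimes\C^n$ is $\eta$-semistable, so
$\eta(N^\circ)\geqslant0$. If $\eta(N^\circ)\geqslant1$, then
$\chi(N)\geqslant cn-c\dim N_\infty\geqslant0$. Suppose that $\eta(N^\circ)=0$. Then $N^\circ$ is
$\eta$-semistable. Since $R$ is a simple object in the abelian category of $\eta$-semistable
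representations, we get $N^\circ=R\otimes U'$ for a subspace $U'\subset\C^n$. The vectors $r_s$ are
independent, so $A_sN_\infty\subset U'$ for all $s$. Therefore
$\chi(N)=c(\dim U'-\dim N_\infty)\geqslant0$. This proves (ii).

{\it Step 3}. Suppose that $Q$ has a loop at a vertex $a$ and an edge joining $a$ to another vertex
$b$. Orient this edge from $a$ to $b$.

We first apply Step 2 to the auxiliary quiver with five arrows $l\rightarrow o$, $l=1,\ldots,5$, where
$Q'$ is of type $\tilde D_4$ and $k=o$. We get spaces $V_1,\ldots,V_5,V_o$ and data
$c,\chi,\iota,\varphi$. The simple representation at a source $l$ is a quotient of $\varphi(A)$. So
(ii) gives $\chi_l\leqslant0$. Set
$$\tilde V_a:=\bigoplus_{l=1}^5V_l^{\oplus(-\chi_l)},\qquad\tilde V_b:=V_o,\qquad
\tilde\chi_a:=-1,\qquad\tilde\chi_b:=\chi_o.$$
We define $\tilde\varphi(A)$ as follows. The loop acts on the $-\sum_l\chi_l$ summands of $\tilde V_a$
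by fixed pairwise distinct scalars. The arrow $a\rightarrow b$ acts on each copy of $V_l$ as the arrow
$l\rightarrow o$ does in $\varphi(A)$. The group $H_n$ acts on every summand through $\iota$. Then
$\tilde\varphi$ is equivariant, (i) holds with the same $c$, and $\tilde\chi(\tilde V)=\chi(V)=0$.

Let $A\in\mathcal{S}_n$ and let $\tilde N$ be a subrepresentation of $\tilde\varphi(A)$. Put
$N_o:=\tilde N_b$, and let $N_l\subset V_l$ be the preimage of $N_o$. This defines a subrepresentation
$N$ of $\varphi(A)$. The space $\tilde N_a$ is stable under the loop, so it is the direct sum of its
intersections with the copies of the spaces $V_l$. Each such intersection lies in the corresponding
$N_l$. Hence $\tilde\chi(\tilde N)\geqslant\chi(N)\geqslant0$, which is (ii).

{\it Step 4}. The quiver $Q$ is connected and has at least two vertices. If it has a loop, then Step 3
applies. If it has a triple edge, then Step 1 applies. Suppose that it has neither. We claim that $Q$
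contains a full extended Dynkin subquiver $Q'$. If there is a double edge, we take its two endpoints.
If not, and there is an unoriented cycle, we take a shortest one. Otherwise $Q$ is a tree that is not
Dynkin, and so it contains an extended Dynkin subtree. Since $Q'$ is full and $Q'\neq Q$, some vertex
outside of $Q'$ is adjacent to $Q'$. So Step 2 applies.
\end{proof}

\subsection{Main result}\label{SS_wild_proof}
\begin{proof}[Proof of (2) of Theorem \ref{Thm:main}]
Let $c$ be as in Proposition \ref{Prop:transfer}. By Lemma \ref{Lem:triples}, there are $n$ and
$A^\circ\in\mathcal{S}_n$ such that all polynomials of weights $1,\ldots,cm$ vanish at $A^\circ$. Let
$v,\chi,\iota,\varphi$ be the data attached to this $n$.

{\it Step 1}. Choose any $w$ with $w_k>v_k$ for all $k$. Choose an integer $M>\sum_kv_k$ and set
$\theta:=M\chi+\sum_k\epsilon_k$. For a nonzero graded subquotient $N$ of $V$ we have
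$$\theta(N)=M\chi(N)+\dim N,\qquad0<\dim N<M.$$
So $\theta$ is generic. By (\ref{eq:King}), every $\theta$-semistable point is $\chi$-semistable.
Set $X:=X^\theta(v,w)$ and $L:=\Str(\chi)$. Some positive power of $L$ is globally generated, so $L$
is nef.

{\it Step 2}. Let $\mathcal{I}$ be the set of surjections in the space $\Hom(W,V)$ of graded maps. Its
complement has codimension at least $2$, by the choice of $w$. For $A\in\mathcal{S}_n$ and
$i\in\mathcal{I}$ we define $z(A,i)=(B,i,0)\in\Mbf$. Here $B$ is given by $\varphi(A)$ on the arrows
of $Q$ and is zero on the opposite arrows. This point lies in $\mu^{-1}(0)$ and has $V'=V$ and $V''=0$.
By (ii) of Proposition \ref{Prop:transfer}, it is $\theta$-semistable. In particular, $X$ is nonempty.
Let $x\in X$ be the image of $z(A^\circ,i^\circ)$ for some $i^\circ\in\mathcal{I}$.

{\it Step 3}. Take a section of $L^{\otimes d}$ with $1\leqslant d\leqslant m$. Evaluating it at
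$z(A,i)$ gives a regular function $F(A,i)$ on $\mathcal{S}_n\times\mathcal{I}$. The complement of this
set in $\Mat_n^3\times\Hom(W,V)$ has codimension at least $2$, so $F$ is a polynomial.

The scalar $t\in\C^\times\subset G$ sends $z(A,i)$ to $z(A,ti)$. The character $\chi$ is trivial on
scalars because $\chi(V)=0$. So $F(A,ti)=F(A,i)$, and letting $t\rightarrow0$ we see that $F$ does not
depend on $i$. By the equivariance of $\varphi$ and (i) of Proposition \ref{Prop:transfer}, $F$ is a
polynomial of weight $cd$ on $\Mat_n^3$. Hence $F(A^\circ)=0$, that is, the section vanishes at $x$.
\end{proof}

\begin{Ex}\label{Ex:skew}
For $m=1$ a smaller framing suffices. Let $Q$ have three arrows from vertex $1$ to vertex $2$. Take
$v=(3,3)$, $w=(1,0)$, $\chi=(-1,1)$ and $\theta=7\chi+(1,1)$. Then $\dim X^\theta=24$, and $\Str(\chi)$
is nef by Step 1.

The point $z(A,i)$ is $\theta$-semistable whenever $A$ is $\chi$-stable and $i\neq0$. A triple that is
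not stable maps some subspace of dimension $1$ or $2$ into a subspace of the same dimension. For a fixed
pair of subspaces this imposes $6$ linear conditions, and the pair depends on $4$ parameters. So these
triples have codimension at least $2$, and the argument of Step 3 applies.

Let $A^\circ$ be a basis of the space of skew-symmetric $3\times3$ matrices. The images of a line span a
plane and the images of a plane span $\C^3$, so $A^\circ$ is stable. All linear combinations of its
members are singular, so the functions (\ref{eq:FFT}) with $d=1$ vanish at $A^\circ$. Therefore
$z(A^\circ,i)$ is a base point of $\Str(\chi)$ for every $i\neq0$.
\end{Ex}

\section{Tilting generators}
\subsection{Tilting generators and base points}
Let $X$ be a conical symplectic resolution. By a {\it tilting generator} we mean a vector bundle $E$
without higher self-extensions such that $R\Hom(E,\bullet)$ is an equivalence from $D^b(\Coh X)$ to the
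bounded derived category of finitely generated right modules over $\Lambda:=\End(E)$. The inverse
equivalence is $\bullet\otimes^L_\Lambda E$. Duals and line bundle twists of tilting generators are
again tilting generators.

\begin{Lem}\label{Lem:tilting_gg}
Let $E$ be a globally generated tilting generator with $\Str_X$ as a direct summand. Let $L$ be a line
bundle such that
\begin{equation}\label{eq:vanishing}
H^s(X,\mathcal{E}nd(E)\otimes L)=0\quad\text{for all }s>0.
\end{equation}
Then $L$ is globally generated.
\end{Lem}
\begin{proof}
The bundle $E^*\otimes L$ is a direct summand of $\mathcal{E}nd(E)\otimes L$. So $\Ext^s(E,L)=0$ for
$s>0$, and $L\cong\Hom(E,L)\otimes^L_\Lambda E$. Passing to the zeroth cohomology sheaf, we see that $L$
is a quotient of a finite direct sum of copies of $E$.
\end{proof}

\subsection{Bundles coming from quantizations}
Let $X$ be a smooth quiver variety whose moment map is flat. We briefly recall where its tilting
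generators come from, referring to \cite{BK} and \cite[Section 2.7.2]{Losev} for details. One reduces
$X$ modulo a large prime $p$. A suitable quantization gives an Azumaya algebra on the Frobenius twist of
the reduction, and this algebra deforms the Frobenius pushforward of the structure sheaf. It splits on
the formal neighborhood of the central fiber. A splitting bundle is extended using the torus action and
then lifted to characteristic $0$.

We use the following result, which is \cite[Proposition 3.1.2]{Losev}.

\begin{Prop}\label{Prop:Losev}
Let $X\rightarrow X'$ be a birational $Y$-morphism to a normal variety projective over $Y$, and let $L$
be the pullback of an ample line bundle on $X'$. If $p$ is sufficiently large in terms of $X$ and $L$,
then (\ref{eq:vanishing}) holds for every tilting generator $E$ obtained from a quantization in
characteristic $p$.
\end{Prop}

The condition on $p$ is there because the proof reduces (\ref{eq:vanishing}) to the vanishing of the
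higher cohomology of $L^{\otimes p}$ on the reduction of $X$.

\subsection{Main result}
\begin{proof}[Proof of Theorem \ref{Thm:tilting}]
Take $X$ and $L$ from Section \ref{SS_wild_proof}, with $m=1$. The entries of $w$ could be chosen
arbitrarily large there. So we may assume that the moment map is flat, by the criterion in
\cite[Theorem 1.1]{CB}. Lemma \ref{Lem:bpf} shows that Proposition \ref{Prop:Losev} applies to $L$.
Hence (\ref{eq:vanishing}) holds for $E$ once $p$ is large enough.

The bundles $E\otimes L_0^{-1}$ and $E^*\otimes L_0$ are tilting generators with $\Str_X$ as a direct
summand. Their endomorphism sheaves are isomorphic to $\mathcal{E}nd(E)$ as vector bundles, so they also
satisfy (\ref{eq:vanishing}). If either of them were globally generated, then so would be $L$, by
Lemma \ref{Lem:tilting_gg}. But $L$ has a base point.
\end{proof}

\begin{thebibliography}{BDF+}
\bibitem[AI]{AI} S. Asai, O. Iyama, {\it Semistable torsion classes and canonical decompositions in
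Grothendieck groups}, arXiv:2112.14908.
\bibitem[AV]{AV} M. Artin, J.-L. Verdier, {\it Reflexive modules over rational double points},
Math. Ann. 270 (1985).
\bibitem[BCS]{BCS} G. Bellamy, A. Craw, T. Schedler, {\it Birational geometry of quiver varieties and
other GIT quotients}, arXiv:2212.09623.
\bibitem[BDF+]{BDF} P. Belmans, C. Damiolini, H. Franzen, V. Hoskins, S. Makarova, T. Tajakka,
{\it Projectivity and effective global generation of determinantal line bundles on quiver moduli},
arXiv:2210.00033.
\bibitem[BK]{BK} R. Bezrukavnikov, D. Kaledin, {\it McKay equivalence for symplectic resolutions of
quotient singularities}, Proc. Steklov Inst. Math. 246 (2004).
\bibitem[BL]{BL} R. Bezrukavnikov, I. Losev, {\it Etingof's conjecture for quantized quiver varieties},
Invent. Math. 223 (2021).
\bibitem[CB]{CB} W. Crawley-Boevey, {\it Geometry of the moment map for representations of quivers},
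Compositio Math. 126 (2001).
\bibitem[CBH]{CBH} W. Crawley-Boevey, M. Holland, {\it Noncommutative deformations of Kleinian
singularities}, Duke Math. J. 92 (1998).
\bibitem[DM]{DM} H. Derksen, V. Makam, {\it Polynomial degree bounds for matrix semi-invariants},
Adv. Math. 310 (2017).
\bibitem[DW]{DW} H. Derksen, J. Weyman, {\it Semi-invariants of quivers and saturation for
Littlewood--Richardson coefficients}, J. Amer. Math. Soc. 13 (2000).
\bibitem[DZ]{DZ} M. Domokos, A. Zubkov, {\it Semi-invariants of quivers as determinants},
Transform. Groups 6 (2001).
\bibitem[F]{Fei} J. Fei, {\it Tropical $F$-polynomials \& general presentations},
J. London Math. Soc. 107 (2023).
\bibitem[Ha]{Haiman} M. Haiman, {\it Vanishing theorems and character formulas for the Hilbert scheme
of points in the plane}, Invent. Math. 149 (2002).
\bibitem[Hi]{Higman} G. Higman, {\it The units of group-rings}, Proc. London Math. Soc. 46 (1940).
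\bibitem[Ka]{Kaledin} D. Kaledin, {\it Derived equivalences by quantization},
Geom. Funct. Anal. 17 (2008).
\bibitem[Ki]{King} A. King, {\it Moduli of representations of finite dimensional algebras},
Quart. J. Math. Oxford 45 (1994).
\bibitem[KM]{KM} J. Koll\'ar, S. Mori, {\it Birational geometry of algebraic varieties},
Cambridge University Press, 1998.
\bibitem[KV]{KV} M. Kapranov, E. Vasserot, {\it Kleinian singularities, derived categories and Hall
algebras}, Math. Ann. 316 (2000).
\bibitem[LB]{theta} {\it Linear bounds for generalized theta functions}, preprint, arXiv:2612.46892.
\bibitem[Li]{Lipman} J. Lipman, {\it Rational singularities, with applications to algebraic surfaces
and unique factorization}, Publ. Math. IH\'ES 36 (1969).
\bibitem[Lo]{Losev} I. Losev, {\it Localization theorems for quantized symplectic resolutions},
arXiv:2103.11193.
\bibitem[Ma]{Maffei} A. Maffei, {\it A remark on quiver varieties and Weyl groups},
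Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 1 (2002).
\bibitem[Mi]{Mizuno} Y. Mizuno, {\it Classifying $\tau$-tilting modules over preprojective algebras of
Dynkin type}, Math. Z. 277 (2014).
\bibitem[MN]{MN} K. McGerty, T. Nevins, {\it Kirwan surjectivity for quiver varieties},
Invent. Math. 212 (2018).
\bibitem[N1]{Nakajima} H. Nakajima, {\it Instantons on ALE spaces, quiver varieties, and Kac--Moody
algebras}, Duke Math. J. 76 (1994).
\bibitem[N2]{Nakajima_refl} H. Nakajima, {\it Reflection functors for quiver varieties and Weyl group
actions}, Math. Ann. 327 (2003).
\bibitem[P]{Popa} M. Popa, {\it On the base locus of the generalized theta divisor},
C. R. Acad. Sci. Paris 329 (1999).
\bibitem[Ra]{Raynaud} M. Raynaud, {\it Sections des fibr\'es vectoriels sur une courbe},
Bull. Soc. Math. France 110 (1982).
\bibitem[Ro]{Rowen} L. Rowen, {\it Polynomial identities in ring theory}, Academic Press, 1980.
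\bibitem[S]{Schofield} A. Schofield, {\it General representations of quivers},
Proc. London Math. Soc. 65 (1992).
\bibitem[SV]{SV} A. Schofield, M. Van den Bergh, {\it Semi-invariants of quivers for arbitrary dimension
vectors}, Indag. Math. 12 (2001).
\bibitem[V]{VdB} M. Van den Bergh, {\it Three-dimensional flops and noncommutative rings},
Duke Math. J. 122 (2004).
\end{thebibliography}
\end{document}
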